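\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{appendixproof}{Proof}[section]
\newcommand{\seeproof}[1]{\emph{See Proof~\ref{#1} in the Appendix.}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\E}{\mathcal E}
\newcommand{\Hd}{\mathcal H^1}
\newcommand{\sA}{\mathsf A}
\newcommand{\sG}{\mathsf G}
\newcommand{\sM}{\mathsf M}
\newcommand{\Aeff}{\mathsf A_{\rm eff}}
\newcommand{\bR}{\mathbf R}
\newcommand{\eps}{\varepsilon}
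\newcommand{\wstar}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\title{\bf\Large Ferromagnetic Kirchhoff Rods from Three-Dimensional Magnetoelasticity: Self-Adhesion and the Greenhill Threshold in a Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A slender ferromagnet is usually modeled by adding a local shape anisotropy to Kirchhoff's rod energy. That term has been justified for rigid wires that are much thinner than the exchange length and stay away from themselves. We start from three-dimensional nonlinear magnetoelasticity, with the Maxwell field of the deformed body and without interpenetration, and determine the $\Gamma$-limit in the bending regime. The result covers every ratio of exchange length to wire radius and every centerline of finite bending energy. The limit differs from the local model. Wherever the centerline runs along itself, the strands interact at leading order through a packing problem in the normal plane. For round soft wires this gives an adhesion energy, which can force every ground state into self-contact.

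\smallskip\noindent Away from self-contact we recover the usual model for round soft wires, including the thick wires used in experiments. As an application we find the sharp threshold at which a vertical field stabilizes a three-dimensional wire against the Greenhill instability. The stray-field and Zeeman stiffnesses combine in series. For an ideally soft, clamped $50\,\mu$m nickel wire at $30$ mT, the predicted critical length is $26$--$32$ cm. Locking the magnetization to the field would give more than $1.8$ m.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and motivation}

Bending a wire of aspect ratio $h$ through an angle of order one costs an energy density of order $Eh^2$, where $E$ is Young's modulus. The magnetostatic energy density $K_d$ carries no such factor. The two balance when $h\sim\sqrt{K_d/E}$, about $10^{-3}$ for nickel, so that a thin metal wire can be lifted or snapped by a magnet. Dabade, Ganedi, Tahseen and Venkatraman \cite{DGTV} studied these effects by means of the energy
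\begin{equation}\label{eq:loc}
\int_0^1\Big[\frac12\big(\kappa_1^2+\kappa_2^2+\mathsf C\tau^2\big)+\sG\, r\cdot e_3+\frac{\sA}{2}|m^\perp|^2-\sM\, m\cdot H(r)\Big]ds .
\end{equation}
Here $r$ is the centerline, $\kappa_1,\kappa_2,\tau$ are the bending and twist strains, and $H$ is the applied field. The magnetization $m$ is a unit vector, and $m^\perp$ is its component normal to the rod.

The aim of this paper is to decide whether \eqref{eq:loc} follows from the three-dimensional theory. The energy joins two reductions that were proved separately, one for a nonmagnetic elastic rod \cite{MM} and one for a rigid nanowire \cite{SS}. Three things stand between those results and \eqref{eq:loc}:
\begin{enumerate}
\item[(a)] the stray field is generated by a deformed body, which is unknown and may be rough;
\item[(b)] laboratory wires are thousands of exchange lengths thick, so the magnetization need not be constant on a cross-section;
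\item[(c)] a flexible wire can touch itself, and strands that are a few radii apart interact as strongly as each strand does with itself.
\end{enumerate}
We treat all three together. As in \cite{DGTV}, magnetostriction is neglected.

\subsection{The rod limit and magnetic self-adhesion}

Our main result identifies the limit with no restriction on the centerline.

\begin{theorem}\label{t:intro1}
Consider a three-dimensional magnetoelastic wire with convex cross-section, clamped or pinned at one end, and let $h\to0$.
\begin{enumerate}
\item (Rod limit) In each of the exchange regimes of Section~\ref{s:regimes}, the energy $\Gamma$-converges to the rod energy \eqref{eq:limit}. The stray field contributes an integral over the image of the centerline, whose density at a point depends on all strands through that point (see Theorem~\ref{t:main}).
\item (Validity of the local model) For a round soft wire whose self-contact set has zero length, the limit is \eqref{eq:loc}, with an exchange term added if exchange survives. If it does not, $|m|=1$ relaxes to $|m|\le1$, which leaves the minimum over $m$ unchanged (see Proposition~\ref{p:round}).
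\item (Self-adhesion) Two round soft strands in contact lower the energy per unit length by at least $\frac{\sA}{4}|m_1^\perp||m_2^\perp|$, and by exactly this amount if exchange survives. For suitable loads, the three-dimensional minimal energy converges to a value strictly below the minimum of the local model (see Proposition~\ref{p:round} and Theorem~\ref{t:adhesion}).
\end{enumerate}
\end{theorem}

\noindent The proof rests on three observations.
\begin{enumerate}
\item[(i)] The stray-field energy of a bundle of parallel strands can be localized to a slab, with an error that is uniform in the magnetization and in the spacing of the strands.
\item[(ii)] The energy has a dual formulation, in which the deformation enters only through its values. Control of the deformation outside a set of small volume therefore suffices.
\item[(iii)] Almost everywhere on the contact set, the strands share their tangent and their curvature. They can then be merged along finitely many arcs at negligible cost, and reopened at the scale of the thickness into any prescribed packing.
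\end{enumerate}

\subsection{Stabilization of the Greenhill instability by a finite field}

Let $\beta_0(\sG)$ be the principal eigenvalue of $-\partial_s^2-\sG(1-s)$ with the boundary conditions of the rod. In \cite{DGTV} the magnetization is taken to be aligned with a vertical field, and the upright rod is found to be stable when $\sA>-\beta_0(\sG)$. The limit theorem removes this assumption and carries the criterion over to the three-dimensional body.

\begin{theorem}\label{t:intro2}
Let a round soft wire stand upright in a uniform vertical field, in a regime where exchange does not survive in the limit. Set $\Aeff=\sA\sM/(\sA+\sM)$.
\begin{enumerate}
\item (Stability) If $\Aeff>-\beta_0(\sG)$, the three-dimensional energy has a well around the upright state, with a barrier that is uniform in $h$.
\item (Instability) If $\Aeff<-\beta_0(\sG)$, every neighborhood of the upright state contains bent states of lower energy once $h$ is small (see Theorem~\ref{t:greenhill}).
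\end{enumerate}
\end{theorem}

The criterion of \cite{DGTV} is the case $\sM=\infty$. Their experiments have $\sM/\sA\approx0.1$. Every stabilization they report agrees with Theorem~\ref{t:intro2}, but the diameter-independent safe length at $30$ mT drops from $1.70$ m to about $15$ cm.

\subsection{Review of Literature}

Kirchhoff's energy was derived from nonlinear elasticity by Mora and M\"uller \cite{MM}, using the rigidity estimate of Friesecke, James and M\"uller \cite{FJM}. We rely on both results. Non-interpenetration in the planar rod limit is studied in \cite{BCHK}.

For a rigid, embedded wire and a fixed exchange constant, Slastikov and Sonnenberg \cite{SS} showed that the stray field reduces to a local anisotropy. Antisymmetric exchange is added in \cite{DRS}. At the other extreme, DeSimone \cite{DeS} showed that the saturation constraint relaxes in large rigid bodies, and we reuse his lamination argument.

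The three-dimensional model goes back to Brown \cite{Brown}. Reduced theories have been derived from models of this kind for thin films \cite{DKPS}, for plates in the linearized von K\'arm\'an regime \cite{Bre,BK}, and for linearly elastic shells \cite{Gia}. For rods, Shankar \cite{Sha} obtained an Euler--Bernoulli theory of magnetostrictive nanowires. Ciambella, Kru\v z\'ik and Tomassetti \cite{CKT} reduced a planar second-gradient material with prescribed magnetization and no stray field. The large-deflection models of \cite{AD,DGTV} take the local anisotropy as given. We know of no earlier derivation that combines large rotations of a rod with its stray field, with or without self-contact.

Two ingredients of our conclusions are familiar in physics. Dipolar forces close and compact chains of magnetic particles \cite{San}. The competition between shape anisotropy and an applied field is that of Stoner and Wohlfarth \cite{SW}, and magnetic buckling in a finite field is modeled in \cite{Ger}. On the technical side, we use the blow-up method of Fonseca and M\"uller \cite{FM} and the projection argument of Hardt, Kinderlehrer and Lin \cite{HKL}. We formulate stability in the manner of Kohn and Sternberg \cite{KS}.

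\section{Materials and methods}

\subsection{Variational model for a three-dimensional wire}

Lengths are measured in units of the wire length $L$, and energies in units of the bending stiffness divided by $L$. Let $\omega\subset\R^2=\R^2\times\{0\}$ be bounded, open and convex, with unit area and centroid $0$. The reference body is $\Omega_h=h\omega\times(0,1)$, with points $x=(x',s)$.

A pair $(y,m)$ is \emph{admissible} if $y\in H^1(\Omega_h;\R^3)$ has $\det\nabla y>0$ a.e.\ and is injective outside a null set (compare \cite{CN}), if $m\in W^{1,1}(\Omega_h;\Sph)$, and if
\[
y(x',0)=x'\quad\text{(clamped)}\qquad\text{or}\qquad\int_{h\omega}y(x',0)\,dx'=0\quad\text{(pinned)}.
\]
We use injectivity only through the following consequence of the area formula:
\begin{equation}\label{eq:area}
\int_{\Omega_h}\psi(y)\det\nabla y\,dx\le\int_{\R^3}\psi\,dz\qquad\text{for all Borel }\psi\ge0 .
\end{equation}
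The vector $m$ is the magnetic moment per unit reference volume, so the spatial magnetization is $M=(m/\det\nabla y)\circ y^{-1}$. Its stray-field energy is
\[
\mathcal D[y,m]=\sup_{v\in C_c^\infty(\R^3)}\Big\{2\int_{\Omega_h}m\cdot\nabla v(y)\,dx-\int_{\R^3}|\nabla v|^2\Big\}.
\]
When finite, this equals $\int|\nabla u|^2$, where $\Delta u=\Div M$ in the sense that $\int\nabla u\cdot\nabla v=\int_{\Omega_h}m\cdot\nabla v(y)$ for all $v$. For $M\in L^2(\R^3;\R^3)$ it equals
\begin{equation}\label{eq:D}
D[M]:=\int_{\R^3}\frac{|\xi\cdot\widehat M(\xi)|^2}{|\xi|^2}\,d\xi=\min_{\Div B=0}\|M-B\|_{L^2}^2 .
\end{equation}
Thus $D^{1/2}$ is a seminorm bounded by the $L^2$ norm. We write $D_2$ for the analogous energy in a plane.

The total energy is
\begin{multline}\label{eq:3d}
\E_h[y,m]=\fint_{\Omega_h}\Big[\frac{W(\nabla y)}{h^2}+\eps_h^2\,|\nabla m(\nabla y)^{-1}|^2\det\nabla y+\varphi(\nabla y^Tm)\Big]dx\\
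+\fint_{\Omega_h}\big[U(y)-\sM\,m\cdot H(y)\big]dx+\frac{\sA}{h^2}\,\mathcal D[y,m].
\end{multline}
The terms are the elastic, exchange, anisotropy, potential, Zeeman and stray-field energies. The constants $\sA,\sM,\eps_h$ are positive. The anisotropy $\varphi\ge0$ and the field $H$ are bounded and continuous on $\R^3$, and $U$ is Lipschitz. Gravity corresponds to $U(z)=\sG z\cdot e_3$.

The stored energy $W:\R^{3\times3}\to[0,\infty]$ is continuous and frame indifferent, vanishes on $SO(3)$, and is $C^2$ near $SO(3)$. With $\|F\|$ the operator norm, we assume
\begin{equation}\label{eq:W}
W(F)\ge c\dist^2(F,SO(3)),\qquad W(F)\ge c\,\Theta(F)-C,\qquad \Theta(F):=\frac{\|F\|^2}{\det F},
\end{equation}
the second inequality for $\det F>0$.

\subsection{Magnetic regimes}\label{s:regimes}

Along a sequence $h\to0$ we assume that the limits
\[
\eps:=\lim\eps_h\in[0,\infty),\qquad \ell:=\lim\frac{\eps_h}{h}\in[0,\infty]
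\]
exist. Physically, $\eps_h/h$ is $\sqrt{\sA}$ times the exchange length divided by the square root of the cross-sectional area.

If $\eps>0$, exchange survives in the limit, as in \cite{SS}. If $\eps=0$ and $\ell=\infty$, each cross-section is a single domain, but domain walls cost nothing on the scale of the rod. If $\ell<\infty$, domains can form within a cross-section. The $50\,\mu$m wires of \cite{DGTV} have $\eps_h/h$ of order $10^{-3}$.

\subsection{The limiting rod energy}

A \emph{rod state} is a pair $(R,m)$ with $R\in H^1((0,1);SO(3))$ and $m\in L^\infty((0,1);\R^3)$, $|m|\le1$. We require $R(0)=I$ in the clamped case, and $m\in H^1((0,1);\Sph)$ if $\eps>0$. The tangent is $d_3=Re_3$, the centerline is $r(s)=\int_0^sd_3$, and its image is $\Gamma=r([0,1])$. The \emph{contact set} consists of the points of $\Gamma$ with more than one preimage. We write $(y_h,m_h)\to(R,m)$ if
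\[
\fint_{\Omega_h}|\nabla y_h-R(s)|^2\,dx\to0\qquad\text{and}\qquad\bar m_h:=\fint_{h\omega}m_h(x',\cdot)\,dx'\wstar m .
\]
The elastic density is that of \cite{MM}. For skew-symmetric $K$,
\[
Q(K)=\min_{\alpha\in H^1(\omega;\R^3)}\int_\omega Q_3\big(\partial_1\alpha\,|\,\partial_2\alpha\,|\,Kx'\big)\,dx',\qquad Q_3(F)=D^2W(I)[F,F].
\]

The magnetic density comes from a cell problem. A \emph{bundle} is a tuple $\bR=(R_1,\dots,R_k)$ of rotations with $R_ie_3=\pm t$ for a common unit vector $t$. A \emph{packing} is a choice of $a_i\in t^\perp$ such that the sections $S_i=a_i+R_i\omega$ are disjoint. A \emph{cell} of length $T\in\mathbb N$ consists of a packing and maps
\[
n_i:\omega_T:=\omega\times(0,T)\to\Sph .
\]
These maps are measurable if $\ell=0$, of class $H^1$ if $0<\ell<\infty$, and constant if $\ell=\infty$. The magnetization $N$ of the cell is given by $N(a_i+R_ix'+x_3t)=n_i(x)$ and vanishes elsewhere. The energy of the cell per unit length is
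\begin{equation}\label{eq:cell}
e=\frac1T\Big(\sum_{i=1}^k\int_{\omega_T}\big[\ell^2|\nabla n_i|^2+\varphi(R_i^Tn_i)\big]dx+\sA D[N]\Big),
\end{equation}
where the gradient term is omitted for $\ell\in\{0,\infty\}$. Let $\langle n\rangle\in(\R^3)^k$ list the mean values of the $n_i$.

For unit vectors $\mu=(\mu_1,\dots,\mu_k)$, with components $\mu_i^\perp$ normal to $t$, put
\begin{equation}\label{eq:fstar}
f_*(\bR;\mu)=\sum_i\varphi(R_i^T\mu_i)+\sA\inf_{\text{packings}}D_2\Big[\sum_i\mu_i^\perp\mathbf 1_{S_i}\Big].
\end{equation}
If $\eps>0$ we set $f=f_*$. If $\eps=0$ we set, for $|\mu_i|\le1$,
\begin{equation}\label{eq:f}
f(\bR;\mu)=\sup_{p\in(\R^3)^k}\big\{\gamma(\bR;p)+p\cdot\mu\big\},\qquad
\gamma(\bR;p)=\liminf_{T\to\infty}\ \inf_{\substack{\text{cells of}\\ \text{length }T}}\big(e-p\cdot\langle n\rangle\big).
\end{equation}
Neither the order of the strands nor the sign of $t$ affects $f$.

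For $z\in\Gamma$, let $\bR(z)$ and $\mu(z)$ list the values of $R$ and $m$ at the preimages of $z$. By Lemma~\ref{l:contact} below, $\bR(z)$ is a bundle for almost every $z$. The limit energy is
\begin{equation}\label{eq:limit}
\E[R,m]=\int_0^1\Big[\frac12Q(R^TR')+\eps^2|m'|^2+U(r)-\sM\,m\cdot H(r)\Big]ds+\int_\Gamma f\big(\bR(z);\mu(z)\big)\,d\Hd(z),
\end{equation}
with the exchange term omitted if $\eps=0$.

\section{Results}

\subsection{Dimension reduction}

We begin with the geometry of self-contact. The contact set can be complicated, but at almost every point the strands agree to second order.

\begin{lemma}[Structure of the contact set]\label{l:contact}
Let $(R,m)$ be a rod state. The number of preimages of a point under $r$ is bounded. For $\Hd$-almost every $z\in\Gamma$, the preimages $s_1,\dots,s_k$ lie in $(0,1)$, are $L^2$-Lebesgue points of $r''$ and $m$, and satisfy
\[
r'(s_i)=\sigma_it,\qquad r''(s_i)=r''(s_1),
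\]
where $t=r'(s_1)$ and $\sigma_i=\pm1$.
\end{lemma}
\begin{proof}
We compare Taylor expansions at non-isolated coincidences. \seeproof{pf:contact}
\end{proof}

The next lemma links the lower and upper bounds. Let $\Sigma_T=\{0<z\cdot t<T\}$, and define the stray-field energy relative to this slab by
\[
D_T[N]=\sup_{v\in C_c^\infty(\Sigma_T)}\int\big(2N\cdot\nabla v-|\nabla v|^2\big).
\]

\begin{lemma}[Localization of the stray field]\label{l:local}
Let $T\ge1$ and $|N|\le1$. Suppose that $N$ vanishes outside $S+(0,T)t$, where $S\subset t^\perp$ has area at most $k$. Then there is a divergence-free $B\in C_c^\infty(\Sigma_T;\R^3)$ with
\[
D_T[N]\le D[N]\le\|N-B\|_{L^2}^2\le D_T[N]+C_k\sqrt T .
\]
The constant depends only on $k$.
\end{lemma}
\begin{proof}
The area bound leaves little mass at low transverse frequencies. The remainder has Helmholtz potentials that can be cut off. \seeproof{pf:local}
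\end{proof}

We call a cell \emph{good} if the closures of its sections are disjoint and, when $\ell<\infty$, each $n_i$ lies in $H^1$ and equals $e_3$ near both ends. A good cell comes with a field $B$ from Lemma~\ref{l:local}. We write $e^+$ for \eqref{eq:cell} with $D[N]$ replaced by $\|N-B\|_{L^2}^2$.

\begin{lemma}[Properties of the cell problem]\label{l:cell}\leavevmode
\begin{enumerate}
\item For constant $n_i=\mu_i$ we have $T^{-1}D[N]\to D_2[\sum_i\mu_i^\perp\mathbf 1_{S_i}]$ as $T\to\infty$, uniformly in the packing.
\item The function $f$ is Borel, $0\le f\le k(\sup\varphi+\sA)$, and $f\le f_*$ on unit vectors.
\item Let $\ell=0$, and let $\varphi_i$ be the convex envelope of the restriction of $\varphi(R_i^T\cdot)$ to $\Sph$. For each $T$, the infimum in \eqref{eq:f} is unchanged if we allow $|n_i|\le1$ and replace $\varphi(R_i^Tn_i)$ by $\varphi_i(n_i)$.
\item Given $(\bR,\mu)$ and $\eta>0$, there are finitely many good cells and positive weights $\lambda_j$ of sum one such that
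\[
\Big|\sum_j\lambda_j\langle n^j\rangle-\mu\Big|\le\eta,\qquad\sum_j\lambda_je_j^+\le f(\bR;\mu)+\eta .
\]
If $\eps>0$, one cell with $n_i=\mu_i$ suffices.
\end{enumerate}
\end{lemma}
\begin{proof}
The main tools are convex duality and Lemma~\ref{l:local}. \seeproof{pf:cell}
\end{proof}

We now turn to the three-dimensional energy. Write $X_h=|\nabla m_h(\nabla y_h)^{-1}|^2\det\nabla y_h$ for the exchange density.

\begin{proposition}[Compactness]\label{p:compact}
Let $(y_h,m_h)$ be admissible with $\E_h[y_h,m_h]\le C$. Then a subsequence converges to a rod state $(R,m)$, the potential and Zeeman energies converge, and
\[
\liminf\fint_{\Omega_h}\frac{W(\nabla y_h)}{h^2}\ge\frac12\int_0^1Q(R^TR')\,ds .
\]
If $\eps>0$, then $\bar m_h\to m$ uniformly and $\liminf\fint X_h\ge\int_0^1|m'|^2$.

Moreover, there are rotations $R_h(s)$ and Lipschitz curves $r_h$ with $(R_h,r_h,r_h')\to(R,r,r')$ uniformly, such that outside a set $\mathcal B_h\subset\Omega_h$ of volume $o(h^3)$,
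\begin{equation}\label{eq:tube}
|\nabla y_h-R_h(s)|\le h^{1/4},\qquad|y_h(x)-r_h(s)-R_h(s)x'|\le h^{5/4}.
\end{equation}
\end{proposition}
\begin{proof}
This follows from \cite{FJM,MM} and \eqref{eq:W}. \seeproof{pf:compact}
\end{proof}

\begin{proposition}[Lower bound]\label{p:lower}
If admissible pairs $(y_h,m_h)$ converge to a rod state $(R,m)$, then $\liminf\E_h[y_h,m_h]\ge\E[R,m]$.
\end{proposition}
\begin{proof}
Near a typical point of $\Gamma$ we select a slab of width $Th$ and rescale it. In the limit the strands form clusters of disjoint parallel cylinders. \seeproof{pf:lower}
\end{proof}

\begin{proposition}[Recovery sequence]\label{p:upper}
For every rod state $(R,m)$ there are admissible $(y_h,m_h)\to(R,m)$, with $y_h$ a smooth embedding, such that $\limsup\E_h[y_h,m_h]\le\E[R,m]$.
\end{proposition}
\begin{proof}
We merge the strands along finitely many short arcs, remove all other intersections, and fill each arc with copies of a good cell. \seeproof{pf:upper}
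\end{proof}

Together, the three propositions give the main theorem.

\begin{theorem}[The rod limit]\label{t:main}
For every regime $(\eps,\ell)$ and both boundary conditions, the energies $\E_h$ are equicoercive and $\Gamma$-converge to $\E$. In particular $\inf\E_h\to\min\E$, and every sequence of almost minimizers has a subsequence converging to a minimizer of $\E$.
\end{theorem}

\subsection{Round soft wires}

A wire is \emph{round and soft} if $\omega$ is a disc, $\varphi=0$, and $W$ is isotropic. In our units $Q=\kappa_1^2+\kappa_2^2+\mathsf C\tau^2$ with $\mathsf C>0$ \cite[Remark 3.5]{MM}. Let $\E_{\rm loc}$ denote \eqref{eq:limit} with its last term replaced by $\frac{\sA}{2}\int_0^1|m^\perp|^2ds$. Under gravity, and without exchange, this is \eqref{eq:loc}. We identify $t^\perp$ with $\mathbb C$.

\begin{proposition}[Explicit energy densities]\label{p:round}
For a round soft wire,
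\begin{equation}\label{eq:dipoles}
f_*(\bR;\mu)=\frac{\sA}{2}\sum_i|\mu_i^\perp|^2-\frac{\sA}{4}\ \sup_{|\zeta_i-\zeta_j|\ge1}\ \sum_{i<j}\operatorname{Re}\frac{\mu_i^\perp\mu_j^\perp}{(\zeta_i-\zeta_j)^2}.
\end{equation}
In every regime, $f=\frac{\sA}{2}|\mu^\perp|^2$ for $k=1$, while for $k\ge2$
\begin{equation}\label{eq:gain}
f(\bR;\mu)\le\frac{\sA}{2}\sum_i|\mu_i^\perp|^2-\frac{\sA}{4}\max_{i<j}|\mu_i^\perp||\mu_j^\perp| .
\end{equation}
Equality holds in \eqref{eq:gain} if $k=2$ and $\eps>0$. Consequently $\E\le\E_{\rm loc}$, with equality whenever the contact set has zero length.
\end{proposition}
\begin{proof}
Uniformly magnetized discs interact as planar dipoles. \seeproof{pf:round}
\end{proof}

For $\eps=0$ the energy $\E_{\rm loc}$ is affine in $m\cdot d_3$, so its minimum over $|m|\le1$ is attained with $|m|=1$. This justifies \eqref{eq:loc} for thick round wires away from self-contact.

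The correction \eqref{eq:gain} is not small: two strands with equal $|\mu_i^\perp|$ shed at least a quarter of their stray-field energy. It changes the ground state of a wire that is held near a plane and placed in a field normal to that plane.

\begin{theorem}[Physical meaning of the adhesion term]\label{t:adhesion}
Consider a clamped round soft wire in any regime, with $H=e_1$, $U(z)=\sG|z\cdot e_1|$ and $\sA=\sM>64\pi^2$. For all sufficiently large $\sG$,
\[
\lim_{h\to0}\,\inf\E_h=\min\E<\inf\E_{\rm loc},
\]
and every minimizer of $\E$ has a contact set of positive length.
\end{theorem}
\begin{proof}
A doubly covered circle has lower energy than the local model allows. \seeproof{pf:adhesion}
\end{proof}

\subsection{Uniform vertical field}

Let $H=e_3$ and $U(z)=\sG z\cdot e_3$ with $\sG>0$. Following \cite{DGTV}, set
\[
\beta_0(\sG)=\inf\Big\{\int_0^1\big[(u')^2-\sG(1-s)u^2\big]ds:\ u\in H^1(0,1),\ \|u\|_{L^2}=1\Big\},
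\]
with the constraint $u(0)=0$ in the clamped case. The upright rod state $(I,e_3)$ has energy $\E_0=\sG/2-\sM$. We measure the deflection of the body by $d(y)=(\fint_{\Omega_h}|y(x)-x|^2dx)^{1/2}$, and we place no restriction on the magnetization.

\begin{theorem}[Physical meaning for upright wires]\label{t:greenhill}
Consider a clamped or pinned round soft wire with $\eps=0$ and any $\ell$. Let $\Aeff=\sA\sM/(\sA+\sM)$.
\begin{enumerate}
\item If $\Aeff>-\beta_0(\sG)$, there is $\delta_0>0$ such that for every $\delta\in(0,\delta_0)$,
\[
\lim_{h\to0}\ \inf_{d(y)\le\delta}\E_h=\E_0<\liminf_{h\to0}\ \inf_{\delta\le d(y)\le\delta_0}\E_h .
\]
\item If $\Aeff<-\beta_0(\sG)$, then for every $\delta>0$ and every admissible sequence with $d(y_h)\to0$,
\[
\limsup_{h\to0}\ \inf_{d(y)\le\delta}\E_h<\E_0\le\liminf_{h\to0}\E_h[y_h,m_h].
\]
\end{enumerate}
\end{theorem}
\begin{proof}
States of bounded energy near the upright one have no self-contact, so $m$ can be eliminated pointwise. \seeproof{pf:greenhill}
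\end{proof}

In the first case, any minimizer of $\E_h$ over $\{d\le\delta_0\}$ is a local minimizer of the three-dimensional energy for small $h$, and its deflection tends to zero. We call the two cases \emph{stable} and \emph{unstable}.

For a wire of radius $b$, density $\varrho$ and saturation magnetization $M_r$ in a field $H_0$, define
\[
K_{\rm eff}=\Big(\frac1{K_d}+\frac1{\mu_0M_rH_0}\Big)^{-1},\qquad L_*=\frac{K_{\rm eff}}{\varrho g},\qquad L_g=\Big(\frac{Eb^2}{4\varrho g}\Big)^{1/3}.
\]

\begin{corollary}[Critical lengths]\label{c:lengths}
A clamped wire is stable if $L<L_*+1.986\,L_g$ and unstable if $L>L_*+2.339\,L_g$. A pinned wire of any diameter is stable if $L<L_*$ and unstable if $L>2L_*$.
\end{corollary}
\begin{proof}
In physical units $\sG=(L/L_g)^3$ and $\Aeff=L_*L^2/L_g^3$. We insert the following bounds from \cite[Section 3.1]{DGTV}. In the pinned case $-\sG\le\beta_0\le-\sG/2$. In the clamped case $\beta_0\ge0$ for $\sG\le\sG_{\rm crit}\approx7.8373$, and for larger $\sG$ we have $1.986\,\sG^{2/3}\le\beta_0+\sG\le2.339\,\sG^{2/3}$.
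\end{proof}

\subsubsection{Comparison with experiment}

The values used in \cite{DGTV} are $K_d=1.5\times10^5\,$J/m$^3$, $M_r=4.8\times10^5\,$A/m, $\varrho=9\times10^3\,$kg/m$^3$ and $\mu_0H_0=30$ mT. They give $L_*\approx14.9$ cm, whereas $K_d/(\varrho g)\approx1.70$ m. The critical lengths of a clamped wire of diameter $50\,\mu$m are as follows.
\begin{center}
\begin{tabular}{cccc}
\toprule
$E$ & zero field & $30$ mT, Corollary~\ref{c:lengths} & $m$ locked to the field\\
\midrule
$100$ GPa & $11.15$ cm & $26.0$--$28.1$ cm & above $1.8$ m\\
$200$ GPa & $14.05$ cm & $28.9$--$31.5$ cm & above $1.8$ m\\
\bottomrule
\end{tabular}
\end{center}
All specimens stabilized in \cite{DGTV} were at most $12$ cm long, so they cannot distinguish the last two columns. A clamped wire of $40$ cm at the same field would do so. We have not carried out this experiment.

\section{Discussion and outlook}

The rod energy \eqref{eq:loc} is correct for round soft wires well outside the range in which its magnetic term had been derived. It fails through self-contact, because the stray-field energy is local in space rather than along the material. The resulting adhesion has the same order as the shape anisotropy, so it should be retained in models of coils, plies and hairpins.

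Several problems remain open. The packing problem \eqref{eq:dipoles} is solved here only for two strands, and for $\eps=0$ we have no closed formula for $f$ when $k\ge2$. A magnetostrictive strain of order $h$ would couple the cell problem to the curvature of each strand and is not covered. Finally, for $\eps=0$ the limit does not see energy barriers that hold a magnetization pattern in place. Eliminating $m$ and letting $\sA\to\infty$ gives the density $-\sM|H\cdot d_3|$, which reproduces the tip potential of \cite{DGTV} when $H\cdot d_3\ge0$ along the wire. A wire that keeps its polarity against the field calls for a theory of magnetic metastability.

\appendix
\section{Proofs for the Dimension Reduction}

\begin{appendixproof}[Proof of Lemma~\ref{l:contact}]\label{pf:contact}
Since $r'$ is uniformly continuous, $r$ is bi-Lipschitz on all sufficiently short intervals. This bounds the number of preimages.

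The set $\{(s,s'):r(s)=r(s')\}$ has countably many isolated points. Remove from $\Gamma$ their images, the points $r(0)$ and $r(1)$, and the images of all points that are not $L^2$-Lebesgue points of $(r'',m)$. The removed set is $\Hd$-null. At a preimage $s$ of a remaining point $z$,
\[
r(s+u)=z+u\,r'(s)+\tfrac12u^2r''(s)+o(u^2),\qquad r''(s)\perp r'(s).
\]
If $s'\ne s$ is another preimage, there are nonzero $u_j,u_j'\to0$ with $r(s+u_j)=r(s'+u_j')$. The first-order terms give $|u_j/u_j'|\to1$ and $r'(s')=\pm r'(s)$. Projection onto the common normal plane then gives $r''(s')=r''(s)$.\qed
\end{appendixproof}

\begin{appendixproof}[Proof of Lemma~\ref{l:local}]\label{pf:local}
Take $t=e_3$ and $\delta=T^{-1/4}$. All norms are $L^2$ norms, and $\|N\|^2\le kT$. Let $N_0$ be the part of $N$ with frequencies $|\xi'|\le\delta$. For fixed $z_3$, the Fourier transform in $z'$ is bounded by $Ck$, so $\|N_0\|^2\le C_k\delta^2T$. The Helmholtz decomposition of the remainder gives
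\[
N=N_0+\nabla v+\curl V,\qquad v,V\in H^1(\R^3),\qquad\|v\|^2+\|V\|^2\le kT/\delta^2 .
\]
Choose $\chi(z_3)\in C_c^\infty(0,T)$ with $0\le\chi\le1$ and $|\chi'|\le C/\sqrt T$, equal to one except on two end intervals of length $\sqrt T/4$. Then
\[
N-\nabla(\chi v)-\curl(\chi V)=(1-\chi)N+\chi N_0-v\nabla\chi-\nabla\chi\times V .
\]
The squared norm of the right side is at most $C_k(\sqrt T+\delta^2T+\delta^{-2})=3C_k\sqrt T$.

Approximating $\chi v$ and $\chi V$ in $H^1$, we obtain $v_0,V_0\in C_c^\infty(\Sigma_T)$ such that $B=\curl V_0$ satisfies $\|N-B-\nabla v_0\|^2\le C_k\sqrt T$. As $B$ is orthogonal to $\nabla v_0$,
\[
D_T[N]\ge2\int(N-B)\cdot\nabla v_0-\|\nabla v_0\|^2=\|N-B\|^2-\|N-B-\nabla v_0\|^2 .
\]
This is the last inequality of the lemma. The other two follow from the definitions.\qed
\end{appendixproof}

\begin{appendixproof}[Proof of Lemma~\ref{l:cell}]\label{pf:cell}\leavevmode
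\step{Part 1.} Take $t=e_3$ and $N_0=\sum_i\mu_i\mathbf 1_{S_i}$. By \eqref{eq:D},
\[
\frac1TD[N]=\iint\frac{|\xi\cdot\widehat N_0(\xi')|^2}{|\xi|^2}F_T(\xi_3)\,d\xi'd\xi_3,
\]
where the Fej\'er kernel $F_T$ is a probability density concentrating at $0$. Since $|\widehat N_0|\le Ck$, the region $|\xi'|\le\delta$ contributes at most $Ck^2\delta^2$. Elsewhere the matrix $\xi\otimes\xi/|\xi|^2$ differs from its value at $\xi_3=0$ by at most $C\min\{1,|\xi_3|/\delta\}$, and $\|N_0\|_{L^2}^2=k$. Let $T\to\infty$ and then $\delta\to0$.

\step{Part 2.} Constant cells give $f\le f_*\le k(\sup\varphi+\sA)$ on unit vectors. For $\eps=0$, convexity extends the bound to $|\mu_i|\le1$, and $f\ge\gamma(\bR;0)\ge0$.

Replacing every $a_i$ by $(1+\delta)a_i$ makes the closures of the sections disjoint, because $(1+\delta)a_i+R_i\overline\omega\subset(1+\delta)S_i$ by convexity. As $\delta\to0$, the change in $N$ tends to zero in $L^2$. All infima may therefore be restricted to packings with disjoint closures, and these persist under small changes of $\bR$. Hence $f_*$ is upper semicontinuous, and so is the infimum in \eqref{eq:f} for fixed $T$ and $p$. Since $T$ is an integer and $p$ may be taken rational, $f$ is Borel.

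\step{Part 3.} We follow \cite{DeS}, and approximate a relaxed cell by cells with unit magnetization. On each strand, replace $N$ by its averages over small cubes. This changes $N$ little in $L^2$ and does not increase the relaxed anisotropy. On a set $O$ where $N$ is constant, write the constant as a finite convex combination of unit vectors that realizes $\varphi_i$. We split it into these vectors one step at a time.

To split $\lambda\xi_++(1-\lambda)\xi_-$, choose a unit vector $\nu\perp\xi_+-\xi_-$ and add the field $\mathbf 1_O(z)\psi(jz\cdot\nu)(\xi_+-\xi_-)$. Here $\psi$ is periodic with mean zero and values $1-\lambda$ and $-\lambda$. As $j\to\infty$, the added field tends weakly to zero. Its stray-field energy also tends to zero. Indeed, replace $\mathbf 1_O$ by an $L^2$-close function $\chi\in C_c^\infty$. The divergence is then $\psi(jz\cdot\nu)(\xi_+-\xi_-)\cdot\nabla\chi$, which tends to zero weakly in $L^2$ with fixed support, and so strongly in $\dot H^{-1}$. Finitely many splittings produce a cell with nearly the same mean values and at most slightly larger energy.

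\step{Part 4.} For $\eps>0$, use Part 1, the dilation from Part 2, and Lemma~\ref{l:local}.

For $\eps=0$, let $\mathcal K$ be the set of limits of $(\langle n\rangle,e)$ along sequences of cells with $T\to\infty$. Then $\gamma(\bR;p)$ is the minimum of $e-p\cdot\mu$ over $(\mu,e)\in\mathcal K$. By convex duality, the epigraph of $f(\bR;\cdot)$ is the closed convex hull of $\mathcal K+\{0\}\times[0,\infty)$. It therefore suffices to turn a long cell of bounded energy into a good one, with an error that vanishes as $T\to\infty$. We separate the sections by dilation, and Lemma~\ref{l:local} gives $e^+\le e+CT^{-1/2}$. It remains to adjust $n_i$ when $\ell<\infty$.

If $\ell=0$, approximate $n_i$ in $L^2$ by a map that is constant on finitely many disjoint closed cubes. Join each constant to $e_3$ along a great circle in a thin collar, and use the value $e_3$ elsewhere.

If $0<\ell<\infty$, then $\int|\nabla n_i|^2\le CT$. Among the $\lfloor\sqrt T\rfloor$ unit blocks $\omega\times(j,j+1)$ nearest to either end, one carries Dirichlet energy at most $C\sqrt T$. In that block, interpolate linearly between $n_i$ and $e_3$ by a cutoff that is constant near both faces. Between the block and the end use the value $e_3$.

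The interpolant $v$ satisfies $|v|\le1$. By the projection argument of \cite{HKL}, there is an $\Sph$-valued map $n$ on the block with $n=v$ where $|v|=1$ and $\int|\nabla n|^2\le C\int|\nabla v|^2$. One takes $n=(\pi_a|_{\Sph})^{-1}\circ\pi_a\circ v$, with $\pi_a(v)=(v-a)/|v-a|$ and $a\in B_{1/2}$ chosen by averaging. The exchange energy increases by $O(\sqrt T)$. The magnetization changes on a set of volume $O(\sqrt T)$, so $D[N]$ changes by $O(T^{3/4})$. After division by $T$, all errors vanish.\qed
\end{appendixproof}

\begin{appendixproof}[Proof of Proposition~\ref{p:compact}]\label{pf:compact}
The boundary condition and Poincar\'e's inequality give $\fint|y_h|\le C+C(\fint W)^{1/2}$. Hence $\int_{\Omega_h}W(\nabla y_h)\le Ch^4$, and each term of $\E_h$ is bounded.

The rigidity estimate \cite[Theorem 3.1]{FJM} states that on a bounded Lipschitz domain
\[
\min_{R\in SO(3)}\|\nabla y-R\|_{L^2}\le C\|\dist(\nabla y,SO(3))\|_{L^2}.
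\]
The constant is invariant under dilations and uniform over uniformly bi-Lipschitz equivalent domains. Divide $\Omega_h$ into $\lfloor1/h\rfloor$ equal blocks, and apply the estimate to each block and each pair of neighbors. We obtain a piecewise constant $R_h$, with values $R^j$, such that
\[
\int_{\Omega_h}|\nabla y_h-R_h|^2\le Ch^4,\qquad\sum_j|R^{j+1}-R^j|^2\le Ch .
\]
A subsequence of $R_h$ thus converges uniformly to some $R\in H^1$. In the clamped case, the trace inequality on the first block gives $|R^1-I|\le C\sqrt h$.

Let $\bar y_h(s)$ be the cross-sectional mean of $y_h$, and let $r_h$ be its piecewise affine interpolant at the ends of the blocks. Then $r_h(0)=0$ and $\|\bar y_h'-R_he_3\|_{L^2}\le Ch$. It follows that $|r_h'-R_he_3|\le C\sqrt h$ and $\|\bar y_h-r_h\|_{L^2}\le Ch^2$. Poincar\'e's inequality on cross-sections now gives
\[
\int_{\Omega_h}|y_h-r_h(s)-R_h(s)x'|^2\le Ch^6 .
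\]
By Chebyshev's inequality, \eqref{eq:tube} holds outside a set of volume $Ch^{7/2}$. We may assume $\bar m_h\wstar m$. Since $\fint|y_h-r(s)|^2\to0$, the potential and Zeeman energies converge.

The elastic inequality is the lower bound of \cite[Theorem 3.1]{MM}. That result applies to continuous, frame-indifferent energies that vanish on $SO(3)$, are $C^2$ near it, and satisfy the first bound in \eqref{eq:W}. To avoid infinite values, we apply it to $\min\{W,C\dist^2(\cdot,SO(3))\}$, which equals $W$ near $SO(3)$ for large $C$.

Finally, put $\Theta_h=\Theta(\nabla y_h)$. From \eqref{eq:W} and the definition of $X_h$,
\begin{equation}\label{eq:theta}
|\Theta_h-1|\le C\big(\sqrt{W(\nabla y_h)}+W(\nabla y_h)\big),\qquad X_h\ge\frac{|\nabla m_h|^2}{\Theta_h}\ge2\nabla m_h:\Psi-\Theta_h|\Psi|^2
\end{equation}
for every matrix $\Psi$. If $\eps>0$, then $\fint X_h\le C$. The Cauchy--Schwarz and Poincar\'e inequalities give
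\[
|\bar m_h(s)-\bar m_h(s')|\le C(|s-s'|+h)^{1/2},\qquad\fint|m_h-\bar m_h|\le Ch .
\]
Hence $\bar m_h\to m$ uniformly and $|m|=1$. Taking $\Psi=\psi(s)\otimes e_3$ in \eqref{eq:theta}, with $\psi\in C_c^\infty((0,1);\R^3)$ arbitrary, shows that $m\in H^1$ and $\int|m'|^2\le\liminf\fint X_h$.\qed
\end{appendixproof}

\begin{appendixproof}[Proof of Proposition~\ref{p:lower}]\label{pf:lower}
We may assume that the energies converge to a finite limit, so that Proposition~\ref{p:compact} applies. Let $u_h$ be the stray-field potential. Define a measure $\nu_h$ on $\R^3$ by
\[
h^2\!\int\psi\,d\nu_h=\int_{\Omega_h}\psi(r_h(s))\big[\eps_h^2X_h+\varphi(\nabla y_h^Tm_h)\big]dx+\sA\int_{\R^3}\psi\,|\nabla u_h|^2dz ,
\]
omitting the exchange term if $\eps>0$. Along a subsequence $\nu_h\wstar\nu$. Let $\vartheta$ be the density of $\nu$ with respect to $\Hd$ restricted to $\Gamma$. Then $\liminf\nu_h(\R^3)\ge\int_\Gamma\vartheta\,d\Hd$, so it suffices to prove $\vartheta\ge f$ almost everywhere.

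Since $\Gamma$ is rectifiable, $\vartheta(z)=\lim_{\rho\to0}\nu(\overline B(z,\rho))/(2\rho)<\infty$ for almost every $z\in\Gamma$. Fix such a $z$ at which Lemma~\ref{l:contact} holds, and put $R_i=R(s_i)$ and $\mu_i=m(s_i)$. Fix also $T\in\mathbb N$ and $p\in(\R^3)^k$, with $p=0$ if $\eps>0$.

\step{Step 1: selection of a slab.} Let $\rho\to0$, and choose $h=h(\rho)$ in our sequence so small that
\[
h+\|r_h-r\|_\infty=o(\rho),\qquad\frac{\nu_h(\overline B(z,\rho))}{2\rho}\le\vartheta(z)+o(1),\qquad\fint_{s_i-\rho}^{s_i+\rho}\bar m_h\to\mu_i .
\]
For $|s-s_i|\le2\rho$ we have $r_h(s)=z+\sigma_i(s-s_i)t+o(\rho)$ and $r_h'=\sigma_it+o(1)$. Outside these $k$ strands, $r_h$ avoids $B(z,3\rho/2)$.

Cut space into open slabs of width $Th$ normal to $t$. Keep those within axial distance $(1-\delta)\rho$ of $z$. Here $\delta\to0$ so slowly that $h=o(\delta\rho)$ and that, in these slabs, the strands stay at distance at least $\delta\rho/2$ from $\partial B(z,\rho)$. There are $(2+o(1))\rho/(Th)$ such slabs. The parameter intervals they cut from strand $i$ cover $(s_i-\rho,s_i+\rho)$ up to $o(\rho)$. By averaging, one slab $\Sigma$, with parameter intervals $I_1,\dots,I_k$, satisfies
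\begin{equation}\label{eq:slab}
\frac1{Th}\Big(\nu_h\big(\Sigma\cap B(z,\rho)\big)-\sum_ip_i\cdot\int_{I_i}\bar m_h\,ds\Big)\le\vartheta(z)-p\cdot\mu+o(1).
\end{equation}

\step{Step 2: the limiting strands.} Let $s_i^h$ be the endpoint of $I_i$ at which the strand meets the lower face of $\Sigma$, and put $z_i^h=r_h(s_i^h)$. For $x\in\omega\times\R$ with bounded $x_3$, define
\[
\pi_i^h(x)=(hx',s_i^h+\sigma_ihx_3),\qquad n_i^h=m_h\circ\pi_i^h,\qquad Y_i^h=\frac{y_h\circ\pi_i^h-z_i^h}{h}.
\]
The interval $I_i$ corresponds to $0<x_3<T+o(1)$. Since $|\mathcal B_h|=o(h^3)$, \eqref{eq:tube} shows that, locally in measure,
\begin{equation}\label{eq:blow}
Y_i^h\to R_ix'+x_3t,\qquad(\nabla y_h)\circ\pi_i^h\to R_i .
\end{equation}
Pass to a subsequence along which $n_i^h\wstar n_i$ on $\omega_T$, and each $(z_i^h-z_j^h)/h\in t^\perp$ either converges or tends to infinity. Convergence is an equivalence relation on the strands, whose classes we call clusters. In each cluster $\mathcal C$, choose one of the points $z_i^h$ and call it $z_{\mathcal C}^h$. Set $a_i=\lim(z_i^h-z_{\mathcal C}^h)/h$ for $i\in\mathcal C$.

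The sections $a_i+R_i\omega$ within a cluster are disjoint. To see this, apply \eqref{eq:area} to $\psi((\cdot-z_{\mathcal C}^h)/h)$ with $0\le\psi\in C_c(\R^3)$. Fatou's lemma and \eqref{eq:blow} give
\[
\sum_{i\in\mathcal C}\int_{\omega_T}\psi(a_i+R_ix'+x_3t)\,dx\le\int_{\R^3}\psi .
\]
As $\psi$ is arbitrary, the open cylinders do not overlap. Let $N_{\mathcal C}$ be the magnetization that the $n_i$ define on them.

\step{Step 3: the stray field.} For each cluster take $v_{\mathcal C}\in C_c^\infty(\Sigma_T)$, and set $v^h=h\,v_{\mathcal C}((\cdot-z_{\mathcal C}^h)/h)$. For small $h$, the supports of these functions are disjoint subsets of $\Sigma\cap B(z,\rho)$. By the equation for $u_h$,
\[
\frac1{h^3}\int_{\operatorname{supp}v^h}|\nabla u_h|^2\ge\frac2{h^3}\int_{\Omega_h}m_h\cdot\nabla v^h(y_h)\,dx-\int|\nabla v_{\mathcal C}|^2 .
\]
The set $\mathcal B_h$ contributes $o(1)$ to the first integral on the right. Any other point that contributes has $|r_h(s)-z^h_{\mathcal C}|\le Ch$, and so $|s-s_i^h|\le Ch$ for some $i\in\mathcal C$. By \eqref{eq:blow}, the right side converges to $\int(2N_{\mathcal C}\cdot\nabla v_{\mathcal C}-|\nabla v_{\mathcal C}|^2)$. Optimizing in $v_{\mathcal C}$ and using Lemma~\ref{l:local}, we see that the stray field contributes to the lower limit of \eqref{eq:slab} at least
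\[
\frac{\sA}{T}\sum_{\mathcal C}D_T[N_{\mathcal C}]\ge\frac{\sA}{T}\sum_{\mathcal C}D[N_{\mathcal C}]-CT^{-1/2}.
\]
Now translate the clusters far apart in $t^\perp$ to form a single packing. Translates tend weakly to zero in $L^2$, so the stray-field energy of this packing tends to $\sum_{\mathcal C}D[N_{\mathcal C}]$.

\step{Step 4: exchange and anisotropy.} By \eqref{eq:theta} and $\int W\le Ch^4$, we have $\Theta_h\circ\pi_i^h\to1$ in $L^1(\omega_T)$. Let $J_i^h$ be the integral of $|\nabla n_i^h|^2/(\Theta_h\circ\pi_i^h)$ over the part of $\omega_T$ that corresponds to $I_i$. If $\eps=0$, exchange contributes at least $(\eps_h/h)^2T^{-1}\sum_iJ_i^h$ to \eqref{eq:slab}. If $\eps>0$, then $J_i^h\le h^{-1}\int_{\Omega_h}X_h\le Ch$.

Suppose that $\ell>0$. Then $J_i^h$ is bounded, so $n_i^h$ is bounded in $W^{1,1}$ on each $\omega\times(0,T')$ with $T'<T$. Thus $n_i^h\to n_i$ in $L^1(\omega_T)$ and $|n_i|=1$. The last inequality in \eqref{eq:theta} gives $\int_{\omega_T}|\nabla n_i|^2\le\liminf J_i^h$. In particular $n_i$ is constant if $\ell=\infty$. If $\eps>0$, this constant is $\mu_i$, because $\bar m_h\to m$ uniformly. By \eqref{eq:blow}, the anisotropy term converges to that of the $n_i$.

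Suppose that $\ell=0$. We discard the exchange term. By \eqref{eq:blow} and convexity, the lower limit of the anisotropy term is at least $T^{-1}\sum_i\int\varphi_i(n_i)$, and Lemma~\ref{l:cell}(3) applies.

For $\eps=0$ we conclude from \eqref{eq:slab} that
\[
\vartheta(z)-p\cdot\mu\ge\inf_{\text{cells of length }T}\big(e-p\cdot\langle n\rangle\big)-CT^{-1/2}.
\]
Letting $T\to\infty$ and taking the supremum over $p$ gives $\vartheta(z)\ge f(\bR;\mu)$. For $\eps>0$ the infimum is over cells with $n_i=\mu_i$, and Lemma~\ref{l:cell}(1) gives $\vartheta(z)\ge f_*(\bR;\mu)$.\qed
\end{appendixproof}

\begin{appendixproof}[Proof of Proposition~\ref{p:upper}]\label{pf:upper}
For small $\eta>0$ we construct admissible pairs $(y_h,m_h)$ that converge to a rod state $(R^\eta,m^\eta)$. As $\eta\to0$ we will have
\[
R^\eta\to R\text{ in }H^1,\qquad m^\eta\wstar m,\qquad\limsup_{h\to0}\E_h[y_h,m_h]\le\E[R,m]+o(1).
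\]
A diagonal argument then finishes the proof. Unless stated otherwise, constants multiplying $\eta$ or $\delta$ depend only on the data and on $(R,m)$.

\step{Step 1: covering the centerline.} Write $f(z)=f(\bR(z);\mu(z))$. For almost every $z\in\Gamma$, Lemma~\ref{l:contact} applies, $\Gamma$ has density one at $z$, and $z$ is a Lebesgue point of $f$. At such a point put $R_i=R(s_i)$ and $\mu_i=m(s_i)$, and take the good cells of Lemma~\ref{l:cell}(4). Fix a tolerance $\delta=\delta(z)\in(0,\eta)$. Steps 3 and 4 require it to be small in terms of $\eta$ and these cells only.

For $|u|\le\rho$, let $r_i(u)=r(s_i+\sigma_iu)$. Choose $\chi\in C_c^\infty(-\rho,\rho)$ equal to one for $|u|\le(1-\eta)\rho$, with $|\chi^{(j)}|\le C(\eta\rho)^{-j}$ for $j\le2$. Set $w_i=\chi\,(r_1-r_i)$. By Lemma~\ref{l:contact}, the difference $r_1-r_i$ vanishes at $0$ together with its derivative, and $\int|r_1''-r_i''|^2=o(\rho)$. Hence $\|w_i\|_{H^2}^2=o(\rho)$ and $\|w_i'\|_\infty=o(1)$. For all sufficiently small $\rho<\eta$, the following statements hold.
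\begin{enumerate}
\item[(a)] The intervals $I_i=[s_i-\rho,s_i+\rho]\subset(0,1)$ are disjoint and cover $r^{-1}(\overline B(z,\rho))$ up to measure $\eta\rho$. Also $r(0)\notin\overline B(z,\rho)$.
\item[(b)] $\|w_i\|_{H^2}^2<\eta^2\rho$, $\|w_i'\|_\infty<\delta$, and $|R-R_i|<\delta$ on $I_i$.
\item[(c)] $2\rho f(z)\le\int_{\Gamma\cap\overline B(z,\rho)}f\,d\Hd+\eta\rho$ and $|\fint_{I_i}m-\mu_i|\le\eta$. If $\eps>0$, then $|m-\mu_i|\le\delta$ on $I_i$.
\end{enumerate}
Apply the Vitali--Besicovitch theorem to the image of Lebesgue measure under $r$. We obtain finitely many disjoint closed balls of this kind, whose intervals $I_i$ cover $(0,1)$ up to measure $C\eta$. These intervals are all disjoint, since $r(I_i)\subset\overline B(z,\rho)$.

\step{Step 2: reduction to finitely many contact arcs.} Choose a smooth frame $R^\sharp$ with $R^\sharp(0)=R(0)$, close to $R$ in $H^1$, and let $r^\sharp$ be its centerline. If it is close enough, (b) holds with $w_i$ computed from $r^\sharp$. Add these functions $w_i$ to the corresponding strands of $r^\sharp$. In each ball the $k$ strands now coincide, for $|u|\le(1-\eta)\rho$, with the single arc $c(u)=r^\sharp(s_1+u)$. This arc lies in the open ball and satisfies $|c'-t|\le\delta$.

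Inside $\{|u|<(1-\eta)\rho\}$ choose disjoint closed intervals, one for each cell, which we call \emph{zones}. In the interior of the zone of the $j$th cell, choose a closed interval of length $2(1-2\eta)\rho\lambda_j$, which we call its \emph{core}. For each zone take a smooth function $q\ge0$, supported in a small neighborhood of the zone, whose zero set within the zone is exactly the core. Add $q(u)a_i$ to strand $i$, where $(a_i)$ is the packing of that cell. We take $q$ as small in $C^2$ as we please.

On a zone, strand $i$ is $c(u)+q(u)a_i$. The $a_i$ are distinct and normal to $t$, and $c\cdot t$ is strictly increasing. Two strands of a zone therefore meet exactly along the core. Different zones have disjoint images, which avoid $r(0)$.

Let $K\subset[0,1]$ consist of $0$ and the parameter intervals of all zones. We remove every double point that involves a parameter outside $K$. Take smooth functions $\psi_1,\psi_2,\dots$ vanishing near $K$, such that for any $s\notin K$ and $s'\ne s$, some $\psi_j$ has $\psi_j(s)\ne\psi_j(s')$. Add $\sum_j\psi_jv_j$ to the curve. The vectors $v_j\in\R^3$ are independent and uniformly distributed in balls so small that the sum is smooth and as small in $C^2$ as we please. Given the other vectors, those $v_j$ that create a double point with $\psi_j(s)\ne\psi_j(s')$ lie in the image of a smooth map of the two variables $(s,s')$. This is a null set, so almost every choice succeeds.

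We obtain a smooth immersion $\tilde r$ with $\|\tilde r-r\|_{H^2}\le C\eta$, whose only double points are corresponding points of a core. It agrees with $r^\sharp$ to first order at $0$. Define its frame $\tilde R$ by applying to $R^\sharp$ the minimal rotation that takes $R^\sharp e_3$ to $\tilde r'/|\tilde r'|$. Then $\|\tilde R-R\|_{H^1}\le C\eta$, and $|\tilde R-R_i|\le C\delta$ on each $I_i$. The length of $\tilde r$ is $L_0=1+O(\eta)$.

\step{Step 3: an injective deformation.} In each zone add $hL_0\zeta(u)a_i$ to strand $i$, where $\zeta$ is a cutoff supported inside the zone and equal to one near the core. Frame the new curve as before, divide it by its length $L_h=L_0+O(h)$, and parametrize it by arclength. The resulting framed curves $(r_h,R_h)$ converge smoothly to some $(r^\eta,R^\eta)$. The reparametrization for $h=0$ tends to the identity in $C^1$ as $\eta\to0$, so $R^\eta\to R$ in $H^1$.

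For $x'\in\omega$, set
\[
y_h(hx',s)=r_h(s)+hR_h(s)x'+h^2R_h(s)\alpha(x',s),
\]
where $\alpha$ is smooth and vanishes near $s=0$. The boundary condition holds, and uniformly
\[
R_h^T\nabla y_h=I+h\big(\partial_1\alpha\,|\,\partial_2\alpha\,|\,R_h^TR_h'x'\big)+O(h^2).
\]
By density we can choose $\alpha$ so that $\lim h^{-2}\fint W(\nabla y_h)\le\frac12\int Q((R^\eta)^T(R^\eta)')+\eta$.

Near a core, strand $i$ of $r_h$ is $c_h(u)+q_h(u)a_i$, with $c_h=c/L_h$ and $q_h=(q+hL_0)/L_h$. Write $c_h$ as a graph $\tau\mapsto\tau t+P_h(\tau)$, where $P_h\in t^\perp$ and $|P_h'|\le C\delta$. The shear $\Phi_h(\xi)=\xi-P_h(\xi\cdot t)$ straightens $c_h$, preserves volume, and satisfies $|\nabla\Phi_h-I|\le C\delta$. For small $h$, on strand $i$,
\begin{equation}\label{eq:shear}
\Phi_h\big(y_h(hx',s)\big)=q_h(u)a_i+hR_ix'+(r_h(s)\cdot t)\,t+O(\delta h).
\end{equation}

We claim that $y_h$ is injective on $\overline\Omega_h$ for small $h$. Otherwise, along a subsequence, two distinct points have the same image, and their arclength coordinates converge to some $s$ and $s'$. If $s=s'$, then $\nabla y_h$ is close to one rotation on the segment joining the points, which is impossible. So $(s,s')$ is a double point of $r^\eta$. The two points then lie on strands $i\ne j$, with parameters $u,u'$ that approach the same point of a core.

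Comparing axial coordinates gives $|u-u'|=O(h)$. Since $q'$ vanishes on the core, $q_h(u)-q_h(u')=o(h)$. Divide the transverse part of \eqref{eq:shear} by $q_h(u)$, which is at least $(1-o(1))h$. As $\omega$ is convex and contains $0$, we find a point within $C\delta$ of both $S_i$ and $S_j$. For small $\delta$ this contradicts the disjointness of their closures.

\step{Step 4: the magnetization.} Consider a zone whose cell has length $T$ and weight $\lambda$. Choose an interval $(\tau_h,\tau_h+j_hTh)$, with $j_h\in\mathbb N$ maximal, inside the range of $c_h\cdot t$ on the core. For small $h$ we have $j_hTh=2\rho\lambda(1+O(\eta))$. Call a material point over the core \emph{active} if $r_h(s)\cdot t$ lies in this interval. The points that are active in no zone occupy a volume of at most $C\eta h^2$. We define $m_h$ according to the regime.
\begin{itemize}
\item If $\ell<\infty$, extend $n_i$ periodically. Set $m_h(hx',s)=n_i\big(x',(r_h(s)\cdot t-\tau_h)/h\big)$ at active points of strand $i$, and $m_h=e_3$ at all inactive points. This map is in $H^1$ because the cells are good.
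\item If $\ell=\infty$ and $\eps=0$, let $m_h$ be a fixed Lipschitz $\Sph$-valued function of the original parameter, equal to the constant $n_i$ on each core of strand $i$. Its exchange energy tends to zero.
\item If $\eps>0$, let $m_h$ be $m$, as a function of the original parameter. Its exchange energy tends to $\eps^2\int|m'|^2+O(\eta)$, and $m_h=n_i+O(\delta)$ at active points.
\end{itemize}
In each case $\bar m_h$ has a weak limit $m^\eta$. By (c) and Lemma~\ref{l:cell}(4), the means of $m^\eta$ and $m$ over each $I_i$, in the original parameter, differ by $O(\eta)$. The $I_i$ have length at most $2\eta$, so $m^\eta\wstar m$. The potential and Zeeman energies therefore have the correct limits.

To bound the stray field, extend the field $B$ of the cell periodically, and set
\[
B_h(\xi)=\nabla\Phi_h(\xi)^{-1}B\Big(\frac{\Phi_h(\xi)-\tau_ht}{h}\Big)\qquad\text{for }\tau_h<\xi\cdot t<\tau_h+j_hTh,
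\]
with $B_h=0$ elsewhere. This is a Piola transform of a compactly supported divergence-free field, so $\Div B_h=0$. Let $M_h$ be the spatial magnetization of the active points of the zone. Since $y_h$ is injective,
\[
\|M_h-B_h\|_{L^2}^2=\int_{\rm active}\Big(\frac1{\det\nabla y_h}-2\,m_h\cdot B_h(y_h)\Big)dx+\|B_h\|_{L^2}^2 .
\]
On the core, $q_h=h(1+o(1))$ and $|r_h'\cdot t|=1+O(\delta)$. We change variables from $s$ to $r_h(s)\cdot t$ and use \eqref{eq:shear} and the Lipschitz continuity of $B$. For small $h$ the last expression is at most
\[
j_hh^3\big(\|N-B\|_{L^2}^2+C_{\rm cell}\,\delta\big),
\]
where $C_{\rm cell}$ depends on the cell. The same change of variables applies to the exchange and anisotropy terms, since $\nabla y_h=R_i+O(\delta)$ and $X_h=(1+o(1))|\nabla m_h|^2$. If $\delta$ was chosen small enough, then for small $h$
\begin{equation}\label{eq:zone}
\frac1{h^2}\int_{\rm active}\big[\eps_h^2X_h+\varphi(\nabla y_h^Tm_h)\big]dx+\frac{\sA}{h^2}\|M_h-B_h\|_{L^2}^2\le j_hTh\,(e^++\eta).
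\end{equation}
The exchange term is omitted here when $\ell=\infty$, since it has already been counted.

By Lemma~\ref{l:cell}(4) and (c), the sum of the right sides of \eqref{eq:zone} over all zones is at most $\int_\Gamma f\,d\Hd+C\eta$. Each field $M_h-B_h$ is supported within $O(h)$ of its core, so the supports are disjoint for small $h$. The inactive points carry anisotropy energy at most $C\eta$, and their spatial magnetization has $L^2$ norm at most $Ch\sqrt\eta$. Hence \eqref{eq:D} gives
\[
\mathcal D[y_h,m_h]^{1/2}\le\Big(\sum_{\rm zones}\|M_h-B_h\|_{L^2}^2\Big)^{1/2}+Ch\sqrt\eta .
\]
The terms of $\E_h$ not yet counted thus total at most $\int_\Gamma f\,d\Hd+C\sqrt\eta$.\qed
\end{appendixproof}

\section{Proofs for Round Soft Wires}

\begin{appendixproof}[Proof of Proposition~\ref{p:round}]\label{pf:round}
Let $\omega$ be the disc of unit area, magnetized uniformly by $\xi\in\R^2$. Its potential $u_\xi$ equals $\xi\cdot x/2$ inside and $\xi\cdot x/(2\pi|x|^2)$ outside, and $\int|\nabla u_\xi|^2=|\xi|^2/2$. By the mean value property, two disjoint discs whose centers differ by $a\in\mathbb C$ have interaction energy
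\[
2\,\xi_2\cdot\nabla u_{\xi_1}(a)=-\frac1\pi\operatorname{Re}\frac{\xi_1\xi_2}{a^2}.
\]
The discs are disjoint exactly when $|a|\ge2/\sqrt\pi$. Writing $a_i=2\zeta_i/\sqrt\pi$ gives \eqref{eq:dipoles}.

For two strands the supremum in \eqref{eq:dipoles} is $|\mu_1^\perp||\mu_2^\perp|$. For more strands, we keep one pair together and send the others to infinity. This proves all the claims for $\eps>0$.

Let $\eps=0$. Every $\mu$ is a convex combination of tuples of unit vectors with the same transverse components. Since $f$ is convex and $f\le f_*$, we obtain \eqref{eq:gain}, and also $f\le\frac{\sA}{2}|\mu^\perp|^2$ for $k=1$.

For the reverse inequality, take $k=1$, $a_1=0$ and $\xi\in t^\perp$. Choose $v_0\in C_c^\infty(t^\perp)$ with $\|\nabla v_0-\nabla u_\xi\|_{L^2}\le\delta\le1$. Test $D[N]$ with $v_0$ times a cutoff in $z\cdot t$ that equals one on $[0,T]$ and vanishes outside $[-1,T+1]$. For every cell,
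\[
\frac1TD[N]\ge\xi\cdot\langle n\rangle-\frac12|\xi|^2-C_\xi\,\delta-\frac{C(v_0)}{T}.
\]
Hence $\gamma(\bR;\sA\xi)\ge-\frac{\sA}{2}|\xi|^2$. The choice $\xi=\mu^\perp$ in \eqref{eq:f} gives $f\ge\frac{\sA}{2}|\mu^\perp|^2$. The comparison of $\E$ with $\E_{\rm loc}$ follows from the area formula.\qed
\end{appendixproof}

\begin{appendixproof}[Proof of Theorem~\ref{t:adhesion}]\label{pf:adhesion}
Let $R(s)$ be the rotation about $e_1$ by the angle $4\pi s$, and let $m=e_1$. The centerline covers twice a circle of length $1/2$ in the plane $e_1^\perp$. The bending energy is $8\pi^2$ and the Zeeman energy is $-\sA$. By \eqref{eq:gain}, $f\le3\sA/4$ on the circle. Thus, for every $\sG$,
\[
\min\E\le8\pi^2-\frac58\sA<-\frac{\sA}{2}.
\]

Now consider states with $\E_{\rm loc}\le0$ along a sequence $\sG\to\infty$. Their frames are bounded in $H^1$ and $\int|r\cdot e_1|\to0$, so $d_3\cdot e_1\to0$ uniformly. Hence $m\cdot e_1\le|m^\perp|+o(1)$, and
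\[
\frac{\sA}{2}|m^\perp|^2-\sA\,m\cdot e_1\ge-\frac{\sA}{2}-o(1).
\]
All other terms are nonnegative, so $\liminf_{\sG\to\infty}\inf\E_{\rm loc}\ge-\sA/2$. This gives the strict inequality for large $\sG$. A state whose contact set has zero length satisfies $\E=\E_{\rm loc}$, and so cannot minimize $\E$. The convergence of the infima is Theorem~\ref{t:main}.\qed
\end{appendixproof}

\begin{appendixproof}[Proof of Theorem~\ref{t:greenhill}]\label{pf:greenhill}
Suppose that the tangent makes an angle $\theta\in[0,\pi/2)$ with $e_3$. The minimum of $\frac{\sA}{2}|m^\perp|^2-\sM m\cdot e_3$ over $|m|\le1$ is
\[
V(\theta)=\min_{0\le a\le1}\Big\{\frac{\sA}{2}a^2-\sM\sqrt{1-a^2}\cos\theta-\sM a\sin\theta\Big\}.
\]
The inequality $\sqrt{1-a^2}\le1-a^2/2$ gives
\[
V(\theta)\ge-\sM\cos\theta-\frac{\sM^2\sin^2\theta}{2(\sA+\sM\cos\theta)}.
\]
The choice $a=\sM\theta/(\sA+\sM)$ gives a matching upper bound for small $\theta$. Therefore
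\begin{equation}\label{eq:V}
V(\theta)=-\sM+\tfrac12\Aeff\,\theta^2+O(\theta^4).
\end{equation}
If $(y_h,m_h)\to(R,m)$, then $d(y_h)\to d_0:=\|r-se_3\|_{L^2}$.

\step{Part 1.} Consider a rod state with $\E\le\E_0+1$ and $d_0\le\delta_0$. Since $f\ge0$, the norm $\|r''\|_{L^2}$ is bounded by a constant. By interpolation, $\|r'-e_3\|_\infty$ is as small as we please if $\delta_0$ is small. In particular $r$ is injective, so $\E=\E_{\rm loc}$.

The angle $\theta(s)$ lies in $H^1$, satisfies $|\theta'|\le|r''|$, and vanishes at $0$ in the clamped case. The gravitational energy is $\sG\int(1-s)\cos\theta$. Using $\cos\theta\ge1-\theta^2/2$ and \eqref{eq:V}, we find for small $\delta_0$ that
\[
\E[R,m]-\E_0\ge\frac12\big(\beta_0(\sG)+\Aeff-C\|\theta\|_\infty^2\big)\int_0^1\theta^2\,ds\ge c\,d_0^2
\]
with $c>0$. Thus every rod state with $d_0\le\delta_0$ has $\E\ge\E_0+\min\{1,c\,d_0^2\}$. Propositions~\ref{p:compact} and~\ref{p:lower} give both lower bounds in Part 1. A recovery sequence for $(I,e_3)$ gives the upper bound.

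\step{Part 2.} Let $u$ be the normalized principal eigenfunction. Take the planar rod with tangent angle $\lambda u$, and choose $m$ to attain $V$ at each point. By \eqref{eq:V},
\[
\E=\E_0+\tfrac12\lambda^2\big(\beta_0(\sG)+\Aeff\big)+O(\lambda^4).
\]
For small $\lambda>0$, this state has $\E<\E_0$ and $d_0<\delta$. Its recovery sequence gives the first inequality. If $d(y_h)\to0$ and the energies are bounded, every limit state has $r=se_3$, and so has energy at least $\sG/2+V(0)=\E_0$. Propositions~\ref{p:compact} and~\ref{p:lower} give the second inequality.\qed
\end{appendixproof}

\end{document}
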